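\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\fourier}{\mathcal{F}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hitting times of points for symmetric L\'evy processes]{Eigenfunction expansion of hitting times for all symmetric L\'evy processes that hit points}
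\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every symmetric one-dimensional L\'evy process that hits points, the distribution of the hitting time of a point is written as an absolutely convergent integral of generalised eigenfunctions of the killed semigroup. No monotonicity, concavity or smoothness of the L\'evy--Khintchine exponent is assumed. For differentiable exponents the formula is explicit and extends that of Kwa\'snicki. In general, singular terms may appear. As an application, two-sided estimates of the density of the hitting time and of all its derivatives are proved under a doubling condition, which is also necessary. This confirms a conjecture of Juszczyszyn and Kwa\'snicki for derivatives of every order.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{k12}, Kwa\'snicki expressed the law of the hitting time of a point for a symmetric L\'evy process through the eigenfunctions of the process killed at the origin. His theorem requires the L\'evy--Khintchine exponent $\Psi$ to satisfy
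\begin{equation}\label{eq:old}
 \Psi'(\xi)>0,\qquad \xi\Psi''(\xi)\le\Psi'(\xi),\qquad \xi>0
\end{equation}
(a misprint in the second condition is corrected in~\cite{jk15}). Here we obtain an expansion with no such conditions.

Throughout the article, $X_t$ is a symmetric one-dimensional L\'evy process such that $1/(1+\Psi)$ is integrable. This says exactly that $X_t$ hits every point with positive probability. We write $\pr_x$ and $\ex_x$ for the process started at $x$, and $\pr=\pr_0$. We let
\[
 \tau_x=\inf\{t\ge0:X_t=x\},\qquad P^0_tf(x)=\ex_x(f(X_t)\ind_{\{t<\tau_0\}}),
\]
and
\[
 T_n(t,x)=\Bigl(-\frac{d}{dt}\Bigr)^n\pr(t<\tau_x<\infty),\qquad
 u_z(x)=\frac1\pi\int_0^\infty\frac{\cos(\xi x)}{z+\Psi(\xi)}\,d\xi,
\]
where $z\in\C\setminus(-\infty,0]$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $X_t$ be a symmetric L\'evy process with $1/(1+\Psi)$ integrable. Let $\rho$ be the measure on $(0,\infty)$ given by the vague limit
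\[
 \rho(ds)=\lim_{\eps\to0^+}\frac1\pi\im\frac{1}{u_{-s+i\eps}(0)}\,ds.
\]
For $\rho$-almost every $s$, the limit
\begin{equation}\label{eq:H}
 H_s(x)=-\lim_{\eps\to0^+}\frac{\im\bigl(u_{-s+i\eps}(x)/u_{-s+i\eps}(0)\bigr)}{\im\bigl(1/u_{-s+i\eps}(0)\bigr)}
\end{equation}
exists locally uniformly in $x\in\R$. It defines a non-zero, even, continuous function such that $H_s(0)=0$ and $P^0_tH_s=e^{-ts}H_s$ for $t>0$. For all $n\ge0$, all $t>0$ and all $x\in\R$,
\begin{equation}\label{eq:main}
 T_n(t,x)=\int_{(0,\infty)}e^{-ts}s^{n-1}H_s(x)\,\rho(ds),
\end{equation}
and the integral converges absolutely.
\end{theorem}

When $\Psi$ is differentiable on $(0,\infty)$, as it is for instance if $X_1$ has finite mean, both $\rho$ and $H_s$ can be computed. Let $\Lambda_s=\{\lambda>0:\Psi(\lambda)=s\}$. We call $s>0$ \emph{regular} if $\Psi'\ne0$ on $\Lambda_s$. The set $\Lambda_s$ is then finite, and we define
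\begin{gather*}
 W_s=\sum_{\lambda\in\Lambda_s}\frac1{|\Psi'(\lambda)|},\qquad
 q_s(\xi)=\frac1{\Psi(\xi)-s}-\sum_{\lambda\in\Lambda_s}\frac{2\lambda}{\Psi'(\lambda)(\xi^2-\lambda^2)},\\
 J_s(x)=\lim_{\eps\to0^+}\frac1\pi\int_{\{\xi>0:\,\dist(\xi,\Lambda_s)>\eps\}}q_s(\xi)\cos(\xi x)\,d\xi,\qquad
 \thet_s=\arctan\frac{J_s(0)}{W_s}.
\end{gather*}
Finally, with $\lambda^*=\lambda\sign\Psi'(\lambda)$, we let
\begin{equation}\label{eq:F}
 F_s(x)=\frac1{W_s}\biggl(\sum_{\lambda\in\Lambda_s}\frac{\sin(\lambda^*|x|+\thet_s)}{|\Psi'(\lambda)|}-J_s(x)\cos\thet_s\biggr).
\end{equation}

\begin{theorem}\label{th:explicit}
Suppose in addition that $\Psi$ is differentiable on $(0,\infty)$. Then $\rho$ is absolutely continuous. For every $x\in\R$, $F_s(x)$ is well defined for almost all $s>0$, and for all $n\ge0$ and $t>0$,
\begin{equation}\label{eq:explicit}
 T_n(t,x)=\frac1\pi\int_0^\infty\cos\thet_s\,e^{-ts}s^{n-1}F_s(x)\,ds,
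\end{equation}
with an absolutely convergent integral.
\end{theorem}

\begin{remark}
If $\Psi'>0$, the substitution $s=\Psi(\lambda)$ turns~\eqref{eq:explicit} into the formula of Theorem~1.1 in~\cite{k12}. That formula therefore holds for every $x$ without the second condition in~\eqref{eq:old}. When the first condition is dropped too, the sine term is replaced by an average of sine terms with a common phase shift.
\end{remark}

\begin{remark}
The remaining hypotheses cannot be omitted. In Example~\ref{ex:atom}, $\Psi$ is increasing, and it is smooth with $\Psi'>0$ at all points of $(0,\infty)$ but one. Nevertheless $\rho$ has an atom and~\eqref{eq:explicit} is false. Example~\ref{ex:nonsym} shows that without symmetry $\pr(t<\tau_x<\infty)$ need not be the Laplace transform of any signed measure. We do not know whether $\rho$ can have a singular continuous part; Theorem~\ref{th:main} allows for one.
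\end{remark}

Remark~1.6 in~\cite{k12} asks what happens to the eigenfunctions when $\Psi'(\lambda)=0$, or when $\Lambda_s$ has several elements. For twice differentiable exponents, the next theorem gives the answer at every level $s$.

\begin{theorem}\label{th:bounded}
Suppose that $\Psi$ is twice differentiable on $(0,\infty)$, and let $s>0$. Let $E_s$ be the space of bounded Borel functions $f$ such that $P^0_tf=e^{-ts}f$ on $\R$ for all $t>0$.
\begin{enumerate}
\item[(a)] If $s$ is regular, then $q_s$ is integrable, and $E_s$ is spanned by $F_s$ and the functions $\sin(\lambda x)$ and $\cos(\lambda x)-\cos(\lambda'x)$, where $\lambda,\lambda'\in\Lambda_s$.
\item[(b)] If $s$ is not regular, then $E_s$ consists of those bounded $f$ for which $f(0)=0$ and $\ex_xf(X_t)=e^{-ts}f(x)$ for all $t$ and $x$. If $\Lambda_s$ is finite, $E_s$ is spanned by the sines and the differences of cosines listed in~(a).
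\end{enumerate}
\end{theorem}

The transition density has an expansion too. Let $\mu$ be the image under $\Psi$ of the measure $\pi^{-1}d\xi$ on $(0,\infty)$. We disintegrate $\pi^{-1}d\xi=\int\sigma_r(d\xi)\mu(dr)$, where $\sigma_r$ is a probability measure on $\Lambda_r$, and we put
\[
 c_x(r)=\int\cos(\xi x)\,\sigma_r(d\xi),\qquad D_\xi(x)=\cos(\xi x)-c_x(\Psi(\xi)).
\]
If $\Psi$ is strictly increasing on $(0,\infty)$, then $D_\xi=0$. The following result extends Corollary~1.10 in~\cite{k12}.

\begin{theorem}\label{th:pdt}
Under the assumptions of Theorem~\ref{th:main}, the operator $P^0_t$ has kernel
\begin{equation}\label{eq:pdt}
\begin{aligned}
 p^0_t(x,y)&=\frac1\pi\int_0^\infty e^{-t\Psi(\xi)}\bigl(\sin(\xi x)\sin(\xi y)+D_\xi(x)D_\xi(y)\bigr)d\xi\\
 &\qquad+\int_{(0,\infty)}e^{-ts}H_s(x)H_s(y)\,\rho(ds).
\end{aligned}
\end{equation}
\end{theorem}

Formula~\eqref{eq:main} leads to sharp estimates. Let $p_t(x)$ be the density of $X_t$, and for $x\ne0$ and $t>0$ define
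\begin{align*}
 h(x)&=\frac1\pi\int_0^\infty\frac{1-\cos(\xi x)}{\Psi(\xi)}\,d\xi,&
 \beta(x)&=\sup_{\xi>0}\frac{1-\cos(\xi x)}{\Psi(\xi)},\\
 m_n(t)&=\int_{(0,\infty)}e^{-ts}s^{n-1}\rho(ds),&
 L(t)&=\int_0^tp_r(0)\,dr.
\end{align*}
The symbol $\approx$ means that the ratio of the two sides lies between two positive constants.

\begin{theorem}\label{th:est}
Let $X_t$ be as in Theorem~\ref{th:main}, and let $n\ge0$.
\begin{enumerate}
\item[(a)] For every $t>0$, $T_n(t,x)/h(x)\to m_n(t)$ as $x\to0$.
\item[(b)] Suppose that for some $Q$,
\begin{equation}\label{eq:doubling}
 p_t(0)\le Q\,p_{2t}(0),\qquad t>0.
\end{equation}
Then
\begin{equation}\label{eq:ratio}
 \biggl|\frac{T_n(t,x)}{h(x)m_n(t)}-1\biggr|\le C\sqrt{\frac{\beta(x)}t},\qquad x\ne0,\quad t\ge\beta(x),
\end{equation}
and for all $t>0$,
\begin{equation}\label{eq:mn}
 m_0(t)\approx\frac1{L(t)}-\frac1{L(\infty)},\qquad
 m_n(t)\approx\frac{p_t(0)}{t^{n-1}L(t)^2}\quad(n\ge1).
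\end{equation}
The constants depend only on $Q$ and $n$.
\item[(c)] Conversely, suppose that for some $C$ and for $n=1,2$ we have $T_n(t,x)\approx h(x)t^{1-n}p_t(0)/L(t)^2$ whenever $x\ne0$ and $t\ge C\beta(x)$. Then~\eqref{eq:doubling} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:wlsc}
Suppose that $\Psi(k\xi)\ge ck^\alpha\Psi(\xi)$ for all $k\ge1$ and $\xi>0$, where $c,\alpha>0$. Let $\Psi^{-1}(r)=\inf\{\xi>0:\Psi(\xi)\ge r\}$. Then~\eqref{eq:doubling} holds, $\beta(x)\approx1/\Psi(1/|x|)$ and $p_t(0)\approx\Psi^{-1}(1/t)$. If $\alpha>1$, then for every $n\ge0$,
\begin{equation}\label{eq:jk}
 T_n(t,x)\approx\frac1{t^{n+1}|x|\Psi(1/|x|)\Psi^{-1}(1/t)}\qquad\text{when }t\Psi(1/|x|)\ge C.
\end{equation}
The constants depend only on $c$, $\alpha$ and $n$.
\end{corollary}

Let us compare these statements with earlier work. Juszczyszyn and Kwa\'snicki~\cite{jk15} extended the formula of~\cite{k12} from almost all to all $x$, still within the class~\eqref{eq:old}. They proved~\eqref{eq:jk} for processes with completely monotone jumps satisfying $\inf\xi\Psi''(\xi)/\Psi'(\xi)>0$, and found the limits as $x\to0$ and $t\to\infty$ when $\Psi$ is also regularly varying. They conjectured that their estimates hold under the condition of Corollary~\ref{cor:wlsc} with $\alpha>1$. Grzywny and Ryznar~\cite{gr17} proved this for $n=0$, along with more general bounds for $\pr(\tau_x>t)$. They point out that their method does not reach the density or its derivatives, and they announce density estimates for unimodal processes with two-sided scaling. For non-symmetric processes, which are not covered here, see the expansion of Mucha~\cite{m21} in the stable case and the tail estimates in~\cite{glm}.

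The functions $h$ and $m_1$ are known from excursion theory. Yano~\cite{y10} proved that $h$ is invariant for $P^0_t$ and that the excursion length has a completely monotone density, which is our $m_1$. For diffusions, the counterpart of~\eqref{eq:main} is classical; see~\cite{svy07}.

In~\cite{k12}, the concavity condition serves to bound the eigenfunctions pointwise. We bound them in $L^2(\rho)$ instead, by regarding killing at a point as a rank one perturbation with infinite coupling constant. The unitary operator which diagonalises such a perturbation is a standard object~\cite{c72,d65,gs95}, and its description by difference quotients is due to Liaw and Treil~\cite{lt09}. Lemmas~\ref{lem:V} and~\ref{lem:quotient} adapt these known results to our setting, and we include their short proofs.

After Preliminaries, we construct the eigenfunctions and prove Theorem~\ref{th:bounded} in Section~\ref{sec:eigen}. Theorems~\ref{th:main}, \ref{th:explicit} and~\ref{th:pdt} are proved in Section~\ref{sec:expansion}, and the estimates in Section~\ref{sec:est}. Section~\ref{sec:examples} contains examples.

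\section{Preliminaries}

\subsection{L\'evy processes}

The following facts are standard; see Chapter~II in~\cite{b96} and Sections~2 and~3 in~\cite{y10}. The function $\sqrt\Psi$ is even, continuous and subadditive, so that $\Psi(j\xi)\le j^2\Psi(\xi)$ for integers $j$. Moreover, $\Psi(\xi)\ge c\min(\xi^2,1)$ for some $c>0$, and $\Psi(\xi)\to\infty$ as $\xi\to\infty$. Thus $\Lambda_s$ is non-empty and compact for $s>0$, the functions $h$ and $\beta$ are finite, and $h(x)\to0$ as $x\to0$.

We write
\[
 \ph(z)=u_z(0),\qquad g_z(x)=u_z(x)/\ph(z).
\]
For $z>0$, the function $u_z=\int_0^\infty e^{-zt}p_t\,dt$ is positive, continuous and integrable, with Fourier transform $1/(z+\Psi)$, and
\[
 g_z(x)=\ex_xe^{-z\tau_0}=\ex_0e^{-z\tau_x}.
\]
By the strong Markov property, the resolvent $U^0_z=\int_0^\infty e^{-zt}P^0_t\,dt$ is given by
\begin{equation}\label{eq:resolvent}
 U^0_zf(x)=\int_\R\bigl(u_z(x-y)-g_z(x)u_z(y)\bigr)f(y)\,dy.
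\end{equation}
The same property gives $g_1(y)\ge g_1(x)g_1(y-x)$, that is,
\begin{equation}\label{eq:harnack}
 u_1(x-y)\le u_1(y)/g_1(x).
\end{equation}

\begin{lemma}\label{lem:res}
Let $s>0$. If $\int_\R|f|u_1<\infty$ and $f=(1+s)U^0_1f$ on $\R$, then $P^0_t|f|<\infty$ and $P^0_tf=e^{-ts}f$ on $\R$ for all $t>0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:harnack}, $U^0_1|f|$ is finite, and $P^0_t|f|\le(1+s)e^tU^0_1|f|$. By Fubini's theorem, $a(t)=e^{-t}P^0_tf(x)$ satisfies $a(t)=(1+s)\int_t^\infty a(r)dr$ for $t\ge0$. Since $a(0)=f(x)$, we get $a(t)=e^{-(1+s)t}f(x)$.
\end{proof}

\subsection{Stieltjes functions and their boundary values}

Let $e_z(r)=1/(z+r)$. Then
\[
 \ph(z)=\int e_z\,d\mu,\qquad u_z(x)=\int e_zc_x\,d\mu.
\]
In particular, $\ph$ is a Stieltjes function, it has no zeros in $\C\setminus(-\infty,0]$, and $z\ph(z)\to\infty$ as $z\to+\infty$. The reciprocal of a non-zero Stieltjes function is a complete Bernstein function (Theorems~6.2 and~7.3 in~\cite{ssv}). Hence
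\begin{equation}\label{eq:cbf}
 \frac1{\ph(z)}=\kappa+\int_{(0,\infty)}\frac z{z+s}\,\frac{\rho(ds)}s,\qquad\int_{(0,\infty)}\frac{\rho(ds)}{s(1+s)}<\infty,
\end{equation}
for some $\kappa\ge0$ and some measure $\rho$. It follows that
\begin{equation}\label{eq:poisson}
 \im\frac1{\ph(-s+i\eps)}=\int\frac{\eps\,\rho(dr)}{(r-s)^2+\eps^2},
\end{equation}
so $\rho$ is the measure in Theorem~\ref{th:main}. Let $\pi_{s,\eps}(dr)$ be the probability measure proportional to $((r-s)^2+\eps^2)^{-1}\rho(dr)$. We need three classical facts on boundary values.

\begin{proposition}[see~\cite{j06}]\label{prop:fatou}
As $\eps\to0^+$:
\begin{enumerate}
\item[(a)] the integral in~\eqref{eq:poisson} converges for almost every $s$ to $\pi$ times the density of the absolutely continuous part of $\rho$, and it tends to infinity almost everywhere with respect to the singular part of $\rho$;
\item[(b)] if $\int|f|e_1^2\,d\rho<\infty$, then $\int f\,d\pi_{s,\eps}\to f(s)$ for $\rho$-almost every $s$;
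\item[(c)] for every Stieltjes function $f$, $f(-s+i\eps)$ has a finite limit for almost every $s$.\qed
\end{enumerate}
\end{proposition}

\section{Eigenfunctions of the killed process}\label{sec:eigen}

We will obtain $H_s(x)$ by applying a certain unitary operator to $c_x$. Since $c_x$ need not belong to $L^2(\mu)$, the operator has to be extended to the larger space $L^2(e_1\mu)$. The measure $e_1\mu$ is finite, so this space contains all bounded functions.

\begin{lemma}\label{lem:V}
There is a linear contraction $V:L^2(e_1\mu)\to L^2(e_1\rho)$ which maps $L^2(\mu)$ unitarily onto $L^2(\rho)$ and satisfies $V1=0$ and $Ve_z=\ph(z)e_z$ for $z>0$. For $f,g\in L^2(e_1\mu)$ and $a>0$,
\begin{align}
 V(e_af)&=e_a\Bigl(Vf+\int e_af\,d\mu\Bigr),\label{eq:V1}\\
 \int e_a\,Vf\,Vg\,d\rho&=\int e_afg\,d\mu-\frac1{\ph(a)}\int e_af\,d\mu\int e_ag\,d\mu.\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
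For distinct $z,w>0$, the definition of $\ph$ and~\eqref{eq:cbf} give
\begin{equation}\label{eq:gram}
 \int e_ze_w\,d\mu=\frac{\ph(w)-\ph(z)}{z-w},\qquad
 \int e_ze_w\,d\rho=\frac{1/\ph(z)-1/\ph(w)}{z-w}.
\end{equation}
Thus $\int e_ze_w\,d\mu=\ph(z)\ph(w)\int e_ze_w\,d\rho$, and by continuity this holds also for $z=w$. By the uniqueness of the Stieltjes transform, the functions $e_z$ are linearly dense in $L^2(\mu)$ and in $L^2(\rho)$. Therefore $Ve_z=\ph(z)e_z$ defines a unitary operator. For $z\ne a$,
\[
 V(e_ae_z)=\frac{\ph(z)e_z-\ph(a)e_a}{a-z}=\ph(z)e_ae_z+\frac{\ph(z)-\ph(a)}{a-z}\,e_a.
\]
This is~\eqref{eq:V1} for $f=e_z$, and hence~\eqref{eq:V1} holds for all $f\in L^2(\mu)$. Multiplying it by $Vg$ with $g\in L^2(\mu)$, integrating with respect to $\rho$ and using $e_a=Ve_a/\ph(a)$, we obtain~\eqref{eq:V2} on $L^2(\mu)$.

By~\eqref{eq:V2} with $a=1$, $V$ is a contraction for the weighted norms. It therefore extends to $L^2(e_1\mu)$, in which $L^2(\mu)$ is dense, and both identities extend by continuity. Finally, \eqref{eq:V2} with $f=g=1$ gives $V1=0$.
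\end{proof}

\begin{lemma}\label{lem:key}
For $x\in\R$ and distinct $z,w\in\C\setminus(-\infty,0]$,
\begin{equation}\label{eq:key}
 \int e_ze_w\,Vc_x\,d\rho=\frac{g_w(x)-g_z(x)}{z-w}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|c_x|\le1$, the functions $e_1Vc_x$ are bounded in $L^2(\rho)$. Also $e_1\in L^2(\rho)$, and so
\begin{equation}\label{eq:uniform}
 \sup_{x\in\R}\int e_1^2|Vc_x|\,d\rho<\infty.
\end{equation}
Both sides of~\eqref{eq:key} are thus holomorphic in $z$ and $w$, and we may take $z,w>0$. By~\eqref{eq:V1}, $e_wVc_x=V(e_wc_x)-u_w(x)e_w$. Take the scalar product with $e_z=Ve_z/\ph(z)$ in $L^2(\rho)$. By unitarity and~\eqref{eq:gram}, the result is
\[
 \frac1{\ph(z)}\,\frac{u_w(x)-u_z(x)}{z-w}-u_w(x)\,\frac{1/\ph(z)-1/\ph(w)}{z-w}=\frac{g_w(x)-g_z(x)}{z-w}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:H}
For $\rho$-almost every $s$, the limit~\eqref{eq:H} exists locally uniformly and defines a non-zero, even, continuous function with $H_s(0)=0$ and $P^0_tH_s=e^{-ts}H_s$. For every $x\in\R$ we have $H_s(x)=Vc_x(s)$ for $\rho$-almost every $s$.
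\end{lemma}

\begin{proof}
We first construct a function $H_s(x)$, and then show that it satisfies~\eqref{eq:H}. The map $x\mapsto c_x$ is bounded and continuous in $L^2(e_1\mu)$. Hence $Vc_x(s)$ has a jointly measurable version $\tilde H_s(x)$, and by Fubini's theorem
\[
 B(s)=(1+s)\Bigl(\int_\R\tilde H_s(y)^2u_1(y)\,dy\Bigr)^{1/2}
\]
is $\rho$-integrable over bounded sets. When $B(s)<\infty$, we set
\[
 H_s(x)=(1+s)U^0_1\tilde H_s(x)=(1+s)\int_\R k_x(y)\tilde H_s(y)u_1(y)\,dy,
\]
where $k_x(y)=u_1(x-y)/u_1(y)-g_1(x)$. By~\eqref{eq:harnack} and dominated convergence, $x\mapsto k_x$ is continuous in the norm $\|\cdot\|$ of $L^2(u_1(y)dy)$. Since $k_0=0$ and
\begin{equation}\label{eq:modulus}
 |H_s(x)-H_s(x')|\le B(s)\|k_x-k_{x'}\|,
\end{equation}
the function $H_s$ is continuous and vanishes at $0$.

Apply~\eqref{eq:resolvent} to $f(y)=\cos(\xi y)$ and integrate with respect to $\sigma_r(d\xi)$. This gives
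\[
 \int_\R k_x(y)u_1(y)c_y\,dy=e_1(c_x-g_1(x)),
\]
with a Bochner integral in $L^2(e_1\mu)$. The right-hand side has $\mu$-integral zero, so by~\eqref{eq:V1} and $V1=0$ its image under $V$ is $e_1Vc_x$. The image of the left-hand side is $s\mapsto U^0_1\tilde H_s(x)$. Thus for every $x$ we have $H_s(x)=Vc_x(s)$ for $\rho$-almost every $s$.

By Fubini's theorem, for $\rho$-almost every $s$ we have $H_s=\tilde H_s$ almost everywhere on $\R$. Then $H_s=(1+s)U^0_1H_s$ everywhere, and Lemma~\ref{lem:res} yields $P^0_tH_s=e^{-ts}H_s$. Applying $V$ to $\int_\R u_1(y)c_y\,dy=e_1$, we also find that $\int_\R u_1H_s=\ph(1)/(1+s)$, so $H_s$ is non-zero.

By~\eqref{eq:key} with $z=-s+i\eps$ and $w=\bar z$, and by~\eqref{eq:poisson},
\begin{equation}\label{eq:average}
 -\frac{\im g_z(x)}{\im(1/\ph(z))}=\int H_r(x)\,\pi_{s,\eps}(dr).
\end{equation}
For $\rho$-almost every $s$, Proposition~\ref{prop:fatou}(b) applies simultaneously to $r\mapsto H_r(x)$ for all rational $x$, and to $B\ind_{(0,j]}$ and $\ind_{(j,\infty)}$ for all positive integers $j$. Fix such an $s$, and fix $j>s+1$. On $(j,\infty)$ we have $((r-s)^2+\eps^2)^{-1}\approx e_1(r)^2$ uniformly in $\eps<1$. Hence, by~\eqref{eq:uniform}, with $C$ independent of $\eps$,
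\[
 \sup_{x\in\R}\int_{(j,\infty)}|H_r(x)|\,\pi_{s,\eps}(dr)\le C\pi_{s,\eps}((j,\infty))\to0.
\]
By~\eqref{eq:modulus}, the integrals over $(0,j]$ are equicontinuous in $x$ for small $\eps$. They converge to $H_s(x)$ for rational $x$, and so they converge locally uniformly. This proves~\eqref{eq:H}, which also shows that $H_s$ is even.
\end{proof}

We now compute the boundary values at regular levels.

\begin{lemma}\label{lem:boundary}
Suppose that $\Psi$ has a finite non-zero derivative at each point of $\Lambda_s$, and let $z=-s+i\eps$, $\eps\to0^+$. Then $u_z(x)$ has a finite limit if and only if $J_s(x)$ exists. If $J_s(0)$ and $J_s(x)$ exist, then $1/\ph(z)$ and $g_z(x)$ converge, and
\begin{equation}\label{eq:boundary}
 \im\frac1{\ph(z)}\to\frac{\cos^2\thet_s}{W_s},\qquad-\im g_z(x)\to F_s(x)\cos\thet_s.
\end{equation}
If $q_s$ is integrable, then $g_z(x)$ stays bounded uniformly in $x$.
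\end{lemma}

\begin{proof}
The set $\Lambda_s$ is compact and discrete, hence finite. Let $\Delta=\Psi-s$, $\ell_\lambda(\xi)=\Psi'(\lambda)(\xi^2-\lambda^2)/(2\lambda)$ and
\[
 q_{s,\eps}=\frac1{\Delta+i\eps}-\sum_{\lambda\in\Lambda_s}\frac1{\ell_\lambda+i\eps}.
\]
We claim that $q_{s,\eps}-q_s\ind_{\{\dist(\cdot,\Lambda_s)>\eps\}}\to0$ in $L^1((0,\infty))$. Away from $\Lambda_s$ this follows by dominated convergence. Near $\lambda\in\Lambda_s$, the only singular term is
\[
 a_\eps=\frac1{\Delta+i\eps}-\frac1{\ell_\lambda+i\eps}=\frac{\ell_\lambda-\Delta}{(\Delta+i\eps)(\ell_\lambda+i\eps)}.
\]
With $\eta=|\xi-\lambda|$, we have $|\Delta|\approx|\ell_\lambda|\approx\eta$ and $|\ell_\lambda-\Delta|\le\eta\,\omega(\eta)$, where $\omega$ is bounded and $\omega(0^+)=0$. Thus $|a_\eps|\le\omega(\eta)/\eps$ for $\eta\le\eps$, and $|a_\eps-a_0|\le C\eps\,\omega(\eta)/\eta^2$ for $\eta>\eps$. The integrals of both bounds tend to zero, and the claim follows.

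Let $k^2=-\lambda^2+2i\eps\lambda/\Psi'(\lambda)$ with $\re k>0$. Then $k\to i\lambda^*$, and
\[
 \frac1\pi\int_0^\infty\frac{\cos(\xi x)}{\ell_\lambda(\xi)+i\eps}\,d\xi=\frac{\lambda e^{-k|x|}}{k\Psi'(\lambda)}\to\frac{-ie^{-i\lambda^*|x|}}{|\Psi'(\lambda)|}
\]
boundedly in $x$. Consequently,
\[
 \lim_{\eps\to0^+}u_z(x)=J_s(x)-i\sum_{\lambda\in\Lambda_s}\frac{e^{-i\lambda^*|x|}}{|\Psi'(\lambda)|},
\]
and either side exists if the other does. For $x=0$ the limit is $W_s(\tan\thet_s-i)$, so $1/\ph(z)\to ie^{-i\thet_s}W_s^{-1}\cos\thet_s$. Multiplying the two limits and taking imaginary parts, we get~\eqref{eq:boundary}. If $q_s$ is integrable, the same decomposition bounds $u_z(x)$ uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
A bounded function $f$ lies in $E_s$ if and only if $f=(1+s)U^0_1f$; this follows from Lemma~\ref{lem:res} and from integration in $t$. By~\eqref{eq:resolvent}, an equivalent condition is that for some constant $c$,
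\begin{equation}\label{eq:c}
 f(0)=0,\qquad f-(1+s)u_1*f=cu_1.
\end{equation}
As in Lemma~\ref{lem:res}, the second equation with $c=0$ is equivalent to $\ex_xf(X_t)=e^{-ts}f(x)$. In this case $f$ is continuous, and it is annihilated by convolution with the integrable function $u_1-(1+s)u_1*u_1$. The Fourier transform of this function vanishes only on $\Lambda_s\cup(-\Lambda_s)$, so by Wiener's theorem (Theorem~9.3 in~\cite{r91}) the Fourier transform of $f$ is supported there. If $\Lambda_s$ is finite, the bounded solutions of~\eqref{eq:c} with $c=0$ are therefore exactly the combinations of the listed sines and differences of cosines.

(a) Since $\Psi''$ exists, $q_s$ is bounded near $\Lambda_s$, and hence integrable. Fubini's theorem gives $u_z-(1-z)u_1*u_z=u_1$. Divide this by $\ph(z)$, let $z=-s+i\eps\to-s$, and take imaginary parts. By Lemma~\ref{lem:boundary}, $F_s$ is a bounded solution of~\eqref{eq:c} with $c=-W_s^{-1}\cos\thet_s\ne0$. Every other solution differs from a multiple of $F_s$ by a solution with $c=0$.

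(b) Let $\lambda\in\Lambda_s$ and $\Psi'(\lambda)=0$. We must show that $c=0$ in~\eqref{eq:c}. Take $\chi\in C_c^\infty((-1,1))$ with integral $1$, and for small $\delta>0$ put $\chi_\delta(\xi)=\chi((\xi-\lambda)/\delta)$ and $b_\delta=\chi_\delta(\Psi-s)/(1+\Psi)$. Integrating~\eqref{eq:c} against the Fourier transform $\fourier\chi_\delta$, we obtain
\[
 \int_\R f\,\fourier b_\delta=c\int_\R\frac{\chi_\delta}{1+\Psi}=\frac{c\,\delta}{1+s}+o(\delta).
\]
On the other hand, $b_\delta=O(\delta^2)$ and $b_\delta'=O(\delta)$ uniformly, so
\[
 \|\fourier b_\delta\|_1\le C\|b_\delta\|_2^{1/2}\|b_\delta'\|_2^{1/2}=O(\delta^2).
\]
Since $f$ is bounded, $c=0$.
\end{proof}

\section{Eigenfunction expansions}\label{sec:expansion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In view of Lemma~\ref{lem:H}, only~\eqref{eq:main} remains to be proved, and we may assume that $x\ne0$. By~\eqref{eq:V2} and $|c_x|\le1$, for $a>0$,
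\[
 \int\frac{H_s(x)^2}{a+s}\,\rho(ds)\le\ph(a)-\frac{u_a(x)^2}{\ph(a)}\le2(\ph(a)-u_a(x))\le2h(x).
\]
Let $a\to0^+$. The Cauchy--Schwarz inequality and~\eqref{eq:cbf} then give
\begin{equation}\label{eq:absolute}
 \int\frac{|H_s(x)|}{s(1+s)}\,\rho(ds)\le\Bigl(2h(x)\int\frac{\rho(ds)}{s(1+s)^2}\Bigr)^{1/2}<\infty.
\end{equation}
Hence the integrals in~\eqref{eq:main} converge absolutely, and they can be differentiated in $t$ under the integral sign. It suffices to consider $n=0$.

Fix $z>0$ and let $w\to0^+$ in~\eqref{eq:key}. Then $g_w(x)\to\pr(\tau_x<\infty)$, and by~\eqref{eq:absolute} and dominated convergence,
\[
 \int\frac{H_s(x)}{s(z+s)}\,\rho(ds)=\frac{\pr(\tau_x<\infty)-g_z(x)}z=\int_0^\infty e^{-zt}\,\pr(t<\tau_x<\infty)\,dt.
\]
By~\eqref{eq:absolute} and Fubini's theorem, the two sides of~\eqref{eq:main} thus have the same Laplace transform in $t$. Both are right-continuous, so they agree for all $t>0$.
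\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Let $s>0$ and $\lambda\in\Lambda_s$. Since $\Psi'(\lambda)$ is finite, there is $c>0$ such that for small $\eps$ we have $|\Psi-s|\le\eps$ on an interval of length $c\eps$. Therefore
\[
 |\ph(-s+i\eps)|\ge\frac1\pi\int_0^\infty\frac{\eps\,d\xi}{(\Psi(\xi)-s)^2+\eps^2}\ge\frac c{2\pi}.
\]
Thus~\eqref{eq:poisson} stays bounded as $\eps\to0^+$ for every $s>0$, and $\rho$ is absolutely continuous by Proposition~\ref{prop:fatou}(a).

A differentiable function of one variable maps the zero set of its derivative onto a null set, so almost every $s$ is regular. For fixed $x$, both $\ph(z)$ and $\ph(z)-u_z(x)$ are Stieltjes functions. By Proposition~\ref{prop:fatou}(c) and Lemma~\ref{lem:boundary}, $J_s(0)$ and $J_s(x)$ exist for almost every $s$. Now~\eqref{eq:boundary} and~\eqref{eq:H} yield
\[
 \rho(ds)=\frac{\cos^2\thet_s}{\pi W_s}\,ds,\qquad H_s(x)=\frac{W_sF_s(x)}{\cos\thet_s}\quad\text{for almost every }s,
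\]
and~\eqref{eq:main} becomes~\eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pdt}]
By the definition of $c_x$, the right-hand side of~\eqref{eq:pdt} equals
\[
 \tilde p_t(x,y)=p_t(x-y)-\int e^{-tr}c_x(r)c_y(r)\,\mu(dr)+\int e^{-ts}H_s(x)H_s(y)\,\rho(ds).
\]
By~\eqref{eq:V2}, $\int|H_s(x)H_s(y)|e_a(s)\rho(ds)\le\ph(a)$ for all $a>0$ and $x,y\in\R$. We may therefore use Fubini's theorem, and~\eqref{eq:V2} gives
\[
 \int_0^\infty e^{-at}\tilde p_t(x,y)\,dt=u_a(x-y)-\frac{u_a(x)u_a(y)}{\ph(a)}.
\]
This is the kernel in~\eqref{eq:resolvent}. Hence, for $f\in C_c(\R)$, the right-continuous functions $t\mapsto\int_\R\tilde p_t(x,y)f(y)dy$ and $t\mapsto P^0_tf(x)$ have the same Laplace transform, and so they coincide.
\end{proof}

\section{Estimates}\label{sec:est}

For $R>0$ let $M(R)=\mu((0,R])$ and $N(R)=\rho((0,R])$. We will compare $N$ with $M$, and show that for small $s$, $H_s(x)$ is close to $h(x)$ on average. The four lemmas below hold for every process in Theorem~\ref{th:main}.

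We begin with the inequalities
\begin{equation}\label{eq:basic}
\begin{gathered}
 M(4R)\ge2M(R),\qquad\ph(4R)\ge\tfrac12\ph(R),\\
 M(R)\le2R\ph(R),\qquad\ph(R)\le5\int_{(R,\infty)}\frac{\mu(dr)}r.
\end{gathered}
\end{equation}
The first two follow from $\Psi(2\xi)\le4\Psi(\xi)$, and the third from the definition of $\ph$. For the last one, note that $\ph(R)\le M(R)/R+\int_{(R,\infty)}r^{-1}\mu(dr)$, and that this integral is at least $(M(4R)-M(R))/(4R)\ge M(R)/(4R)$.

\begin{lemma}[cf.\ Theorem~2.1 in~\cite{lt09}]\label{lem:quotient}
If $f\in C^1([0,\infty))$ has compact support, then for $\rho$-almost every $s$,
\begin{equation}\label{eq:quotient}
 Vf(s)=\int\frac{f(s)-f(r)}{r-s}\,\mu(dr),
\end{equation}
where the integrand is extended continuously at $r=s$. If $f\in L^2(e_1\mu)$ vanishes on $(0,2R]$, then~\eqref{eq:quotient} holds for $\rho$-almost every $s\le R$.
\end{lemma}

\begin{proof}
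Denote the right-hand side by $\tilde Vf(s)$. We have $\tilde V1=0$, and $\tilde V$ satisfies~\eqref{eq:V1} with $a=1$, because $e_1(s)-e_1(r)=(r-s)e_1(s)e_1(r)$. By induction, $\tilde V=V$ on polynomials in $e_1$. If $f=\gamma\circ e_1$ with $\gamma\in C^1([0,1])$, then $|\tilde Vf|\le\ph(1)\|\gamma'\|_\infty$. The first assertion follows by approximating $\gamma$ by polynomials in $C^1([0,1])$. The second follows by approximating $f$ in $L^2(e_1\mu)$ by functions in $C^1_c((2R,\infty))$.
\end{proof}

\begin{lemma}\label{lem:N}
With $K=2^{11}$, for all $R>0$,
\[
 N(R)\le\frac{100M(2R)}{\ph(R)^2},\qquad N(KR)\ge\frac{M(R)}{200\ph(R)^2}.
\]
\end{lemma}

\begin{proof}
Choose a $C^1$ function $f$ with $0\le f\le1$ and $|f'|\le2/R$, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Let $S=\int f^2d\mu=\int(Vf)^2d\rho$, so that $M(R)\le S\le M(2R)$. For $s\le R$, by~\eqref{eq:quotient} and~\eqref{eq:basic},
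\[
 Vf(s)\ge\int_{(2R,\infty)}\frac{\mu(dr)}r\ge\frac{\ph(2R)}5\ge\frac{\ph(R)}{10}.
\]
This proves the first inequality.

For $s>KR$, \eqref{eq:quotient} gives $|Vf(s)|\le2s^{-1}\int f\,d\mu\le2s^{-1}(M(2R)S)^{1/2}$. By~\eqref{eq:cbf} and~\eqref{eq:basic},
\[
 \int_{(KR,\infty)}\frac{\rho(ds)}{s^2}\le\int\frac{2\rho(ds)}{s(KR+s)}\le\frac2{KR\ph(KR)}\le\frac4{M(KR)}\le\frac1{8M(2R)}.
\]
Hence $(KR,\infty)$ contributes at most $S/2$ to $\int(Vf)^2d\rho$. Considering $r\le4R$ and $r>4R$ separately, we see that $|f(s)-f(r)|/|r-s|\le10/(R+r)$ for all $r$ and $s$. Thus $|Vf|\le10\ph(R)$, and so $S/2\le100\ph(R)^2N(KR)$.
\end{proof}

\begin{lemma}\label{lem:close}
For all $R>0$ and $x\ne0$,
\[
 \int_{(0,R]}|H_s(x)-h(x)|\,\rho(ds)\le420\,\beta(x)\,\frac{RM(2R)}{\ph(R)}.
\]
\end{lemma}

\begin{proof}
Let $\beta=\beta(x)$ and $w=1-c_x$. Then $0\le w(r)\le\beta r$, $H_s(x)=-Vw(s)$ and $h(x)=\int r^{-1}w(r)\mu(dr)$. Write $w=w_1+w_2$, where $w_1=w\ind_{(0,2R]}$. By unitarity,
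\[
 \int_{(0,R]}|Vw_1|\,d\rho\le N(R)^{1/2}\|w_1\|_{L^2(\mu)}\le2\beta R\,(N(R)M(2R))^{1/2}.
\]
By Lemma~\ref{lem:quotient}, for $\rho$-almost every $s\le R$,
\begin{align*}
 |{-Vw_2(s)}-h(x)|&=\biggl|\int_{(2R,\infty)}\frac{s\,w(r)}{r(r-s)}\,\mu(dr)-\int_{(0,2R]}\frac{w(r)}r\,\mu(dr)\biggr|\\
 &\le\beta\int\min(1,2R/r)\,\mu(dr)\le4\beta R\ph(R).
\end{align*}
Integrate the last bound over $(0,R]$, add the previous one, and use the first inequality of Lemma~\ref{lem:N}.
\end{proof}

\begin{lemma}\label{lem:h}
For $x\ne0$ we have $\ph(1/\beta(x))\le2h(x)$.
\end{lemma}

\begin{proof}
Let $z>0$ and $f(y)=\cos(\xi(y-x))$. By~\eqref{eq:resolvent}, the inequality $U^0_zf(x)\le U^0_z1(x)$ reads
\[
 \frac{1-g_z(x)\cos(\xi x)}{z+\Psi(\xi)}\le\frac{1-g_z(x)}z,
\]
that is, $zg_z(x)(1-\cos(\xi x))\le\Psi(\xi)(1-g_z(x))$. Thus $z\beta(x)g_z(x)\le1-g_z(x)$. For $z=1/\beta(x)$ we get $g_z(x)\le\frac12$, and so $h(x)\ge\ph(z)-u_z(x)\ge\ph(z)/2$.
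\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:est}]
By~\eqref{eq:main},
\begin{equation}\label{eq:error}
 |T_n(t,x)-h(x)m_n(t)|\le\int e^{-ts}s^{n-1}|H_s(x)-h(x)|\,\rho(ds).
\end{equation}

\emph{Part (a).} Split the integral into the intervals $(2^{k-1},2^k]$. By Lemma~\ref{lem:close}, it is at most
\[
 C\beta(x)\sum_{k=-\infty}^\infty e^{-2^{k-1}t}\,2^{kn}\,\frac{M(2^{k+1})}{\ph(2^k)}.
\]
By~\eqref{eq:basic}, $M(2R)/\ph(R)$ is $O(R^{1/2})$ at zero and grows at most polynomially at infinity, so the series converges. As $x\to0$ we have $h(x)\to0$, and Lemma~\ref{lem:h} shows that $z=1/\beta(x)\to\infty$. By the same lemma, $\beta(x)/h(x)\le2/(z\ph(z))\to0$.

\emph{Part (b).} Since $p_t(0)=\int e^{-tr}\mu(dr)$, we have $p_t(0)\ge e^{-1}M(1/t)$. With $A=2\log(2Q)$, we also have
\[
 p_t(0)\le M(A/t)+e^{-A/2}p_{t/2}(0)\le M(A/t)+\tfrac12p_t(0).
\]
Together with~\eqref{eq:doubling}, this gives $p_t(0)\approx M(1/t)$ and $M(2R)\approx M(R)$. By Lemma~\ref{lem:N} and~\eqref{eq:basic},
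\[
 N(R)\approx M(R)/\ph(R)^2.
\]
In particular, $N(2^kR)\le C^kN(R)$ for $k\ge0$. Since $M(4R)\ge2M(R)$ and $\ph$ decreases, there is also $\delta=\delta(Q)>0$ such that $N(\delta R)\le N(R)/2$.

Let $n\ge1$ and $R=1/t$. We bound $m_n(t)$ below by the integral over $(\delta R,R]$, and above by splitting $(0,\infty)$ into $(0,R]$ and $(2^{k-1}R,2^kR]$, $k\ge1$. This yields $m_n(t)\approx R^{n-1}N(R)$. Since $L(t)=\int r^{-1}(1-e^{-tr})\mu(dr)\approx\ph(R)$, we obtain~\eqref{eq:mn} for $n\ge1$.

By the same splitting and Lemma~\ref{lem:close}, the right-hand side of~\eqref{eq:error} is at most
\[
 C\beta(x)R^nM(R)/\ph(R)\approx\beta(x)R\ph(R)\,m_n(t).
\]
If $\beta(x)R\le1$, then iterating $\ph(R)\le2\ph(4R)$ and using Lemma~\ref{lem:h}, we get
\[
 \ph(R)\le2(\beta(x)R)^{-1/2}\ph(1/\beta(x))\le4(\beta(x)R)^{-1/2}h(x).
\]
This proves~\eqref{eq:ratio} for $n\ge1$. For $n=0$, both~\eqref{eq:ratio} and~\eqref{eq:mn} follow by integrating the case $n=1$ over $(t,\infty)$.

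\emph{Part (c).} We have seen that $\beta(x)\to0$ as $x\to0$. By part~(a), the hypothesis thus implies that $m_1(t)\approx p_t(0)/L(t)^2$ and $-m_1'(t)=m_2(t)\le Cm_1(t)/t$ for all $t>0$. Hence $m_1(t)\le2^Cm_1(2t)$. Since $L$ increases, \eqref{eq:doubling} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wlsc}]
Note that $c\le1$. If $ck^\alpha=2$, then $\Psi(k\xi)\ge2\Psi(\xi)$, and a change of variable gives $p_t(0)\le kp_{2t}(0)$. Next, $\Psi^{-1}(R)\le\pi M(R)\le c^{-1/\alpha}\Psi^{-1}(R)$, so $p_t(0)\approx M(1/t)\approx\Psi^{-1}(1/t)$.

Let $a=1/|x|$. For $\xi\ge a$ we have $\Psi(\xi)\ge c\Psi(a)$. For $\xi<a$ and $j=\lceil a/\xi\rceil$ we have $c\Psi(a)\le\Psi(j\xi)\le(2a/\xi)^2\Psi(\xi)$. Therefore
\[
 \frac{1-\cos1}{\Psi(a)}\le\beta(x)\le\frac2{c\Psi(a)}.
\]

Suppose that $\alpha>1$. Then $\int_b^\infty d\xi/\Psi(\xi)\le Cb/\Psi(b)$ for all $b>0$. With $b=\Psi^{-1}(R)$, this and~\eqref{eq:basic} give $\ph(R)\approx\Psi^{-1}(R)/R$, that is, $L(t)\approx t\Psi^{-1}(1/t)$. Also $L(\infty)=\infty$, because $\Psi(\xi)=O(\xi^\alpha)$ at zero. With $b=a$, we obtain
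\[
 \frac c{\Psi(a)}\int_0^a(1-\cos(\xi x))\,d\xi\le\pi h(x)\le a\beta(x)+\frac{2Ca}{\Psi(a)},
\]
so $h(x)\approx a/\Psi(a)$. Now~\eqref{eq:jk} follows from Theorem~\ref{th:est}(b).
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples were left open in~\cite{k12} and~\cite{jk15}. The last two concern the hypotheses of Theorems~\ref{th:explicit} and~\ref{th:main}.

\begin{example}
Let $\Psi(\xi)=\xi^2+b(1-\cos\xi)$ with $b>0$. For $b=9$, it is observed in~\cite{k12} that the hitting time formula proved there does not apply. For $b>3\pi$ we have $\Psi'(3\pi/2)<0$, so $\Psi$ is not even monotone. Theorems~\ref{th:explicit} and~\ref{th:bounded} apply for all $b$. Since $\Psi(\xi)\approx\xi^2$, Corollary~\ref{cor:wlsc} gives $T_n(t,x)\approx|x|t^{-n-1/2}$ for $t\ge Cx^2$.
\end{example}

\begin{example}
Let $\Psi(\xi)=\xi^2+|\xi|^\alpha$ with $0<\alpha\le1$; compare Example~1.5 in~\cite{jk15}. For $t\ge2$ we have $p_t(0)\approx t^{-1/\alpha}$. Let $t\ge C(1+|x|^\alpha)$ with $C$ large. In the transient case $\alpha<1$, Theorem~\ref{th:est} gives
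\[
 T_n(t,x)\approx h(x)\,t^{1-n-1/\alpha},\qquad n\ge0.
\]
For $\alpha=1$ it gives $T_0(t,x)\approx h(x)/\log t$, and $T_n(t,x)\approx h(x)t^{-n}(\log t)^{-2}$ for $n\ge1$.
\end{example}

\begin{example}\label{ex:atom}
We construct a process for which $\rho$ has an atom. Let $\Psi_0$ be an even function which is concave and smooth on $(0,\infty)$, equal to $|\xi|^{1/3}$ near $0$, and constant on $[1,\infty)$. As in P\'olya's criterion,
\[
 \Psi_0(\xi)=\int_0^1\min(|\xi|,v)(-\Psi_0''(v))\,dv=\int_\R(1-\cos(\xi x))\nu_0(x)\,dx,
\]
where
\[
 \nu_0(x)=\int_0^1\frac{1-\cos(vx)}{\pi x^2}\,(-\Psi_0''(v))\,dv\ge c(1+|x|)^{-4/3}.
\]
For large $|x|$, the lower bound comes from the interval $v<1/|x|$.

Let $\mathcal C$ be the convex set of even continuous functions $f$ with the following properties: $f$ is smooth with $f'>0$ on $(0,\infty)\setminus\{2\}$; $f(\xi)=\xi^2$ for $|\xi|\notin(1,3)$; and $f(\xi)=4+\sqrt[3]{\xi-2}$ in some neighbourhood of $2$. For $f\in\mathcal C$, the function $f(\xi)-\xi^2$ has compact support and is smooth apart from two cube root singularities. Its inverse Fourier transform $k$ therefore satisfies $|k(x)|\le C(1+|x|)^{-4/3}$, and $\int_\R k=0$. Hence, for $A$ large enough,
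\[
 \Psi(\xi)=f(\xi)+A\Psi_0(\xi)=\xi^2+\int_\R(1-\cos(\xi x))(A\nu_0(x)-k(x))\,dx
\]
is a L\'evy--Khintchine exponent. It is increasing on $(0,\infty)$, and smooth with $\Psi'>0$ on $(0,\infty)\setminus\{2\}$.

Let $s_0=\Psi(2)$ and $I(f)=\int_1^\infty(f-4)^{-1}d\xi$. Since $\Psi-s_0=f-4$ on $[1,\infty)$ and $\Psi-s_0\le-3$ on $(0,1)$,
\[
 \int_0^\infty\frac{d\xi}{\Psi(\xi)-s_0}=I(f)-a,
\]
where $a\in(0,\frac13]$ depends on $A$ but not on $f$. By keeping $f$ fixed on $[2,\infty)$ and making it very close to $4$ on $[\frac32,2]$, we find $f_0\in\mathcal C$ with $I(f_0)<0$. In the same way, using $[2,\frac52]$, we find $f_1\in\mathcal C$ with $I(f_1)>1$. Fix $A$ large enough for $f_0$ and $f_1$, and hence for their convex combinations. By dominated convergence, $I$ is continuous along this segment, so one of the combinations satisfies $I(f)=a$. We use this $f$.

The number $b=\pi^{-1}\int_0^\infty(\Psi-s_0)^{-2}d\xi$ is finite, and
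\[
 \ph(-s_0+i\eps)=\frac1\pi\int_0^\infty\Bigl(\frac1{\Psi-s_0+i\eps}-\frac1{\Psi-s_0}\Bigr)d\xi=-i\eps(b+o(1)).
\]
By~\eqref{eq:poisson}, $\rho(\{s_0\})=1/b$; this is the eigenvalue criterion of Aronszajn and Donoghue~\cite{d65}. By~\eqref{eq:H},
\[
 H_{s_0}(x)=-\frac1\pi\int_0^\infty\frac{\cos(\xi x)}{\Psi(\xi)-s_0}\,d\xi.
\]
This is a non-zero eigenfunction of $P^0_t$ in $L^2(\R)$. The proof of Theorem~\ref{th:explicit} applies on $(0,\infty)\setminus\{s_0\}$, and so
\[
 \pr(t<\tau_x<\infty)=\frac1\pi\int_0^\infty\frac{\cos\thet_s\,e^{-ts}F_s(x)}s\,ds+\frac{e^{-ts_0}H_{s_0}(x)}{bs_0}.
\]
Thus~\eqref{eq:explicit} fails for all $t>0$ and all $x$ in a non-empty open set.
\end{example}

\begin{example}\label{ex:nonsym}
In this example only, $X_t$ is not symmetric. Let $X_t=\sqrt2\,\delta B_t+t-Y_t$, where $\delta>0$, $B_t$ is a standard Brownian motion and $Y_t$ is an independent Poisson process of rate $1$. Then $1/|1+\Psi|$ is integrable. As $\delta\to0^+$ we have $p_{1/2}(0)\to0$ and $p_1(0)\to\infty$, so we may fix $\delta$ such that $p_1(0)>2p_{1/2}(0)$. We claim that $\pr(t<\tau_1<\infty)$ is not of the form $\int_{[0,\infty)}e^{-ts}m(ds)$, with a signed Radon measure $m$ and absolute convergence for all $t>0$.

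The process has no positive jumps, and its Laplace exponent is $\psi(\eta)=\delta^2\eta^2+\eta+e^{-\eta}-1$. Let $\Phi$ be the inverse of $\psi$ on $(0,\infty)$. By Theorem~3.12 and Corollary~8.9 in~\cite{ky14}, for $z>0$,
\[
 E(z):=\ex_0e^{-z\tau_1}=e^{-\Phi(z)},\qquad\Phi'(z)=\int_0^\infty e^{-zt}p_t(0)\,dt.
\]
Suppose that $m$ exists. Split the Laplace transform of $\pr(t<\tau_1<\infty)$ at $t=1$. The first part is entire, and the second equals $\int e^{-z-s}(z+s)^{-1}m(ds)$. Hence $E$ extends holomorphically to $\C\setminus(-\infty,0]$. Differentiating $\delta^2\Phi^2+\Phi=z+1-E$ and using $\Phi'=-E'/E$, we get $2\delta^2\Phi+1=E(E'-1)/E'$. Thus $\Phi$ extends meromorphically, and the quadratic equation excludes poles.

Since $\psi(\Phi(z))=z$, $\Phi(z)$ is not real when $z$ is not real. As $\Phi'>0$ on $(0,\infty)$, $\Phi$ preserves the upper half-plane, and so it is a complete Bernstein function. Its L\'evy density $p_t(0)/t$ is then completely monotone (Theorem~6.2 in~\cite{ssv}). This contradicts the choice of $\delta$.
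\end{example}

\begin{thebibliography}{99}

\bibitem{b96} J.~Bertoin, \emph{L\'evy Processes}. Cambridge Univ. Press, 1996.

\bibitem{c72} D.~N.~Clark, \emph{One dimensional perturbations of restricted shifts}. J. Analyse Math. 25 (1972), 169--191.

\bibitem{d65} W.~F.~Donoghue, \emph{On the perturbation of spectra}. Comm. Pure Appl. Math. 18 (1965), 559--579.

\bibitem{gs95} F.~Gesztesy, B.~Simon, \emph{Rank one perturbations at infinite coupling}. J. Funct. Anal. 128 (1995), 245--252.

\bibitem{glm} T.~Grzywny, \L.~Le\.zaj, M.~Mi\'sta, \emph{Hitting probabilities for L\'evy processes on the real line}. arXiv:1911.05149.

\bibitem{gr17} T.~Grzywny, M.~Ryznar, \emph{Hitting times of points and intervals for symmetric L\'evy processes}. Potential Anal. 46 (2017), 739--777.

\bibitem{j06} V.~Jak\v si\'c, \emph{Topics in spectral theory}. In: Open Quantum Systems I, Lecture Notes in Math. 1880, Springer, 2006, 235--312.

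\bibitem{jk15} T.~Juszczyszyn, M.~Kwa\'snicki, \emph{Hitting times of points for symmetric L\'evy processes with completely monotone jumps}. Electron. J. Probab. 20 (2015), no.~48. Numbering as in arXiv:1403.3714.

\bibitem{k12} M.~Kwa\'snicki, \emph{Spectral theory for symmetric one-dimensional L\'evy processes killed upon hitting the origin}. Electron. J. Probab. 17 (2012), no.~83. Numbering as in arXiv:1110.5894.

\bibitem{ky14} A.~E.~Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}. 2nd ed., Springer, 2014.

\bibitem{lt09} C.~Liaw, S.~Treil, \emph{Rank one perturbations and singular integral operators}. J. Funct. Anal. 257 (2009), 1947--1975.

\bibitem{m21} J.~Mucha, \emph{Spectral theory for one-dimensional (non-symmetric) stable processes killed upon hitting the origin}. arXiv:1910.12821.

\bibitem{r91} W.~Rudin, \emph{Functional Analysis}. 2nd ed., McGraw-Hill, 1991.

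\bibitem{svy07} P.~Salminen, P.~Vallois, M.~Yor, \emph{On the excursion theory for linear diffusions}. Japan. J. Math. 2 (2007), 97--127.

\bibitem{ssv} R.~Schilling, R.~Song, Z.~Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}. De Gruyter, 2010.

\bibitem{y10} K.~Yano, \emph{Excursions away from a regular point for one-dimensional symmetric L\'evy processes without Gaussian part}. Potential Anal. 32 (2010), 305--341.

\end{thebibliography}

\end{document}
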